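\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mean}{\operatorname{mean}}

\title[Fermat's principle and limits of reflections]{Fermat's principle and the limits\\ of compositions of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
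Glutsyuk proved that the reflections in a closed strictly convex hypersurface and in its small deformations, together with their inverses, approximate every Hamiltonian diffeomorphism of the phase cylinder. He asked whether the inverses can be omitted. The answer is shown to be negative, for every hypersurface and in every dimension. The main estimate says that the derivative of a composition of $N$ reflections grows at least linearly in $N$, uniformly over all closed mirrors in a bounded region, for any homogeneous cone structure. Consequently, the limits in question form a nowhere dense set and, for mirrors $C^2$-close to a positively curved one, each limit is itself a finite composition of reflections. The obstruction is global: if the mirrors may be large, every symplectomorphism between sets of lines is locally a limit of compositions of reflections in convex mirrors, without inverses. The negative results rest on the trajectories that maximize the arrival time in Fermat's principle.
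\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
A mirror acts on light rays by a symplectic transformation. We study which transformations can be approximated by letting many mirrors act in succession. Fermat's principle imposes restrictions that survive in the limit, and they are strong enough to bound the number of mirrors.

\subsection{Compositions of reflections and their limits}
The oriented lines of $\R^n$ form a symplectic manifold $\LL$ of dimension $2n-2$. Plakhov, Tabachnikov and Treschev \cite{PTT} asked which symplectic transformations of $\LL$ are compositions of reflections. They pointed out that very few can be, since a mirror depends on a function of $n-1$ variables and a symplectomorphism on a function of $2n-2$ variables. This count gives no information about limits, because the number of mirrors may tend to infinity.

Let $\gamma$ be a closed strictly convex hypersurface and $\Pi$ its {\em phase cylinder}, the set of lines that meet $\gamma$ transversely. Building on Perline's work on thin films \cite{Per}, Glutsyuk \cite{Glu} proved that every Hamiltonian diffeomorphism between domains of $\Pi$ is a $C^\infty$ limit of compositions of reflections {\em and inverse reflections} in hypersurfaces arbitrarily close to $\gamma$. An inverse reflection sends light backward in time, and he posed the following problem (\cite[\S~1.6]{Glu}; see also his Problem~2 in \cite{Open}).
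\begin{quote}
Given $\varepsilon>0$ and $k\in\mathbb N$, is every Hamiltonian diffeomorphism of $\Pi$ a $C^\infty$ limit of compositions of reflections, without inverses, in hypersurfaces that are $\varepsilon$-close to $\gamma$ in the $C^k$ topology?
\end{quote}
The motivation given in \cite{Open} is Ivrii's conjecture on periodic billiard orbits, where the absence of inverses is essential. We know of no published answer to this problem.

\subsection{Fermat's principle and extremal trajectories}
Javaloyes, Markvorsen, Pend\'as-Recondo and S\'anchez \cite{JMPS} have developed Fermat's principle for cone structures with an interface. Two ideas in their work have counterparts here:
\begin{itemize}
\item The laws of refraction and reflection express one condition: the hyperplanes tangent to the cones along the incoming and outgoing rays have the same trace on the interface \cite[\S~4]{JMPS}.
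\item The trajectories that really extremize the arrival time obey further conditions of sign, which can be read from the wavefronts at the interface \cite[\S~6]{JMPS}.
\end{itemize}
They show that a transversely reflected ray is never the first to arrive. We turn to the opposite extremum. Among the broken lines that visit given closed mirrors in a given order, those that arrive {\em last} are always reflected rays, and they exist for every source and every final direction.

Several classical tools enter as well. Maximizing the length of a billiard path goes back to Birkhoff; see \cite{BT} for recent work on maximizing orbits. Lemma~\ref{lem:exchange} adapts the exchange argument of Morse, Hedlund and Aubry--Mather theory \cite{Ban}. The monotonicity in Proposition~\ref{prop:second} is of the kind known for orbits without conjugate points \cite{BM} and for optical Hamiltonians \cite{BP}. In the plane, Theorem~\ref{thm:sign} is akin to the familiar fact that a composition of positive twist maps has positive tilt. The combination of a determinant inequality with averaging in \S~\ref{sec:growth} is inspired by the Berger--Kazdan inequality \cite[Appendices D and E]{Bes}.

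\subsection{Our approach and main results}
The central result is Theorem~\ref{thm:growth}. In Euclidean space it reads as follows.
\begin{quote}
Let $N\geq3$ closed mirrors lie in a set of diameter $D$. Every ball of radius $r$ contains a point source for which the map from the initial to the final direction has, at some ray, a Jacobian $J$ with
\[
|J|^{1/(n-1)}\geq \frac{2r}{25D}\,(N-2).
\]
\end{quote}
The mirrors may all be different, and nothing is assumed about their convexity or curvature. The linear order is optimal. For limits of compositions of reflections we obtain the following picture:
\begin{itemize}
\item {\em Glutsyuk's problem has a negative answer} for every $\gamma$, $\varepsilon$, $k$ and $n$. There are compactly supported Hamiltonian diffeomorphisms of $\Pi$, arbitrarily close to the identity, which are not $C^1$ limits even when all closed mirrors are allowed. The inverse of the billiard map is not a limit either (Corollary~\ref{cor:answer}).
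\item {\em With bounded mirrors, the number of reflections stays bounded along any sequence that converges in $C^1$ on $\Pi$.} For a compact family of $C^1$ convex mirrors, every limit is itself a composition of reflections in members of the family (Theorem~\ref{thm:closed}). For any bounded family, the limits are nowhere dense among Hamiltonian diffeomorphisms (Corollary~\ref{cor:nowhere}).
\item {\em With large mirrors there is no local obstruction.} Once one direction is removed, $\LL$ becomes the symplectic space $\R^{2n-2}$, and every symplectic embedding of a ball in this space is a $C^\infty$ limit of compositions of reflections in convex mirrors (Theorem~\ref{thm:local}). The proof reduces this to Turaev's approximation theorem \cite{Tur}.
\end{itemize}

\subsection{Scope}
As in \cite{Glu}, the mirrors act one at a time, so a ray ignores a mirror when it is not that mirror's turn. We do not treat $C^0$ limits. Nor do we decide which maps on a small set of lines are limits when the mirrors must also stay close to $\gamma$.

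\subsection{Outline of the paper}
\begin{itemize}
\item \S~\ref{sec:prelim} recalls homogeneous cone structures and the law of reflection.
\item \S~\ref{sec:setting} defines systems of mirrors, their limits and the arrival time.
\item \S~\ref{sec:fermat} studies last-arriving trajectories to first and second order.
\item \S~\ref{sec:growth} proves the linear growth estimate.
\item \S~\ref{sec:limits} answers Glutsyuk's problem and describes the limits.
\item \S~\ref{sec:local} proves the local approximation theorem.
\end{itemize}

\section{Preliminaries on cone structures and reflections}
\label{sec:prelim}
Throughout, $n=m+1\geq2$, and smooth means $C^\infty$.

\subsection{Homogeneous cone structures}
Let $F$ be a Minkowski norm on $\R^n$. Thus $F$ is positively homogeneous of degree one, it is smooth and positive away from $0$, and $g_u=\frac12\operatorname{Hess}_u(F^2)$ is positive definite for $u\neq0$. It defines the cone structure $\{(F(v),v):v\ne0\}$ on the spacetime $\R\times\R^n$, in which light takes the time $F(y-x)$ to go from $x$ to $y$. Only the Euclidean norm is needed for Glutsyuk's problem.

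A {\em direction} is a point of $S=\{F=1\}$. For $u\in S$ put $p_u=dF_u$. It is standard that
\begin{equation}
\label{eq:fund}
p_u(v)\leq F(v),\quad\text{with equality if and only if } v\in[0,\infty)u,
\end{equation}
and that $u\mapsto p_u$ is a diffeomorphism onto the boundary $S^*$ of the strongly convex body $\{p:p\leq F\}$. The tangent space of $S^*$ at $p_u$ is the annihilator of $u$.

\begin{notation}
We write $\langle\cdot,\cdot\rangle_u=\operatorname{Hess}_uF$. This form has kernel $\R u$ and is a scalar product on $V_u=\R^n/\R u$. We identify $V_u$ with $T_uS=\ker p_u$, which makes $S$ a Riemannian manifold. Adjoints, determinants and the volume of $S$ refer to these scalar products. Note that $g_u=p_u\otimes p_u+\langle\cdot,\cdot\rangle_u$, and that the differential of $u\mapsto p_u$ is $\delta\mapsto\langle\delta,\cdot\rangle_u$.

The oriented line through $a$ with direction $u$ is denoted by $[a,u]\in\LL$. The {\em pencil} at $a$ is $\PP_a=\{[a,u]:u\in S\}$.
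\end{notation}

\subsection{The law of reflection}
A {\em mirror} is a compact smooth embedded hypersurface $M\subset\R^n$ without boundary. Let $u\in S$ be transverse to $M$ at $x$, and let $\nu\neq0$ be a conormal there. Since $\nu(u)\neq0$, the line $p_u+\R\nu$ meets $S^*$ in exactly one other point $p_{u'}$, and it does so transversely. Hence there is a unique direction $u'\neq u$ with
\begin{equation}
\label{eq:law}
p_u|_{T_xM}=p_{u'}|_{T_xM},
\end{equation}
and $u'$ is transverse to $M$. The hyperplane tangent to the cone along $(1,u)$ is $\ker(dt-p_u)$, so \eqref{eq:law} is the law of \cite[\S~4.2]{JMPS} for the interface $\R\times M$. It is also the law of Minkowski billiards \cite{GT}.

\begin{defi}
If $x$ is the last point of $[x,u]$ on $M$ and the intersection is transverse, we set $T_M[x,u]=[x,u']$. The {\em reflection} $T_M$ is a smooth map defined on an open subset of $\LL$.
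\end{defi}

If $M$ bounds a convex body, the domain of $T_M$ is the set $\Pi_M$ of lines meeting the interior of the body, and $T_M$ is a bijection of $\Pi_M$. The same definition applies when $M$ is convex and only $C^1$.

\subsection{The Euclidean case}
\label{subsec:euclid}
When $F$ is Euclidean, we describe a line by its direction $u$ and its point $q\perp u$. This identifies $\LL$ with $T^*S$, and reflections are symplectic. The Hamiltonian flow of $|q|^2/2$ is the geodesic flow $G_t$. It rotates the line $(u,q)$ about the origin, from $u$ toward $q$, through the angle $t|q|$. We also write $\sigma(u,q)=(-u,-q)$.

\begin{exe}
\label{ex:sphere}
Let $M$ be the sphere of radius $\lambda$ about the origin. The line $(u,q)$ exits at $q+\sqrt{\lambda^2-|q|^2}\,u$. Hence $T_M$ is the rotation from $u$ toward $q$ through the angle $2\arcsin(|q|/\lambda)$, followed by $\sigma$.
\end{exe}

\section{General setting}
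\label{sec:setting}

\begin{defi}
A {\em system} of length $N\geq1$ is a sequence of mirrors $M_1,\dots,M_N$, together with the map $\Phi=T_{M_N}\circ\dots\circ T_{M_1}$ on the open set where it is defined. A map is a {\em $C^k$ limit of systems} $\Phi_i$ on an open set $\Omega\subset\LL$ if every compact subset of $\Omega$ lies in the domain of $\Phi_i$ for large $i$, and $\Phi_i$ converges to the map in $C^k$ on each such subset.
\end{defi}

This is the convergence used in \cite{Glu}. For any $C^1$ map $\Phi$ between sets of lines, let $w_\Phi(a,u)$ be the direction of $\Phi[a,u]$. It does not change when $a$ moves along the line. So both partial derivatives are linear maps
\[
\partial_uw_\Phi,\ \partial_aw_\Phi\colon V_u\longrightarrow V_{w_\Phi(a,u)}.
\]

\begin{defi}
Fix a system, a source $a\in\R^n$ and a direction $w\in S$. The {\em arrival time functional} on $M_1\times\dots\times M_N$ is
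\[
\T_{a,w}(x_1,\dots,x_N)=\sum_{j=0}^{N-1}F(x_{j+1}-x_j)-p_w(x_N),\qquad x_0=a.
\]
A point where it attains its maximum is a {\em last-arriving trajectory} with data $(a,w)$.
\end{defi}

Such trajectories exist for all data, by compactness. Since $F(Rw-x)-R\to-p_w(x)$ as $R\to\infty$, the functional measures the arrival time at a distant receiver in the direction $w$.

\section{Fermat's principle for last-arriving trajectories}
\label{sec:fermat}
In this section the system $\Phi$ is fixed.

\subsection{The law of reflection}
\begin{prop}
\label{prop:fermat}
Let $x$ be a last-arriving trajectory with data $(a,w)$. Then $x_{j+1}=x_j+\ell_ju_j$ with $\ell_j>0$ and $u_j\in S$, for $0\leq j<N$. Put $u_N=w$ and $L_j=[x_j,u_j]$. For $1\le j\le N$:
\begin{itemize}
\item[(i)] $x_j$ is the last point of $L_{j-1}$ on $M_j$ and the first point of $L_j$ on $M_j$;
\item[(ii)] both lines are transverse to $M_j$ at $x_j$, and $T_{M_j}L_{j-1}=L_j$.
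\end{itemize}
In particular, $[a,u_0]$ lies in the domain of $\Phi$, and $w_\Phi(a,u_0)=w$.
\end{prop}
\begin{proof}
For $j<N$ choose $u_j\in S$ with $x_{j+1}-x_j\in[0,\infty)u_j$. Write $p_j=p_{u_j}$ for $0\le j\le N$. By \eqref{eq:fund}, the affine function
\[
\Lambda(y)=-p_0(a)+\sum_{j=1}^N(p_{j-1}-p_j)(y_j)
\]
satisfies $\Lambda\leq\T_{a,w}$, with equality at $x$. So $x$ maximizes $\Lambda$, that is, each $x_j$ maximizes $\nu_j=p_{j-1}-p_j$ on $M_j$.

Suppose that $\nu_j=0$. Replacing $x_j$ by any $y\in M_j$ leaves $\Lambda$ equal to $\max\T_{a,w}$, so $\Lambda=\T_{a,w}$ at the new point. The equality case of \eqref{eq:fund} gives $y\in x_{j-1}+[0,\infty)u_{j-1}$. This is absurd, as no mirror lies in a half-line. Hence $\nu_j\neq0$ for every admissible choice of the directions. If $x_{j+1}=x_j$, we could have chosen $u_j=u_{j+1}$, so all $\ell_j$ are positive.

Now $\nu_j$ is a conormal of $M_j$ at $x_j$, which is \eqref{eq:law}. By \eqref{eq:fund},
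\[
\nu_j(u_{j-1})=1-p_j(u_{j-1})>0,\qquad \nu_j(u_j)=p_{j-1}(u_j)-1<0 .
\]
Since $M_j\subset\{y:\nu_j(y-x_j)\leq0\}$, both (i) and (ii) follow.
\end{proof}

\subsection{Uniqueness from an intermediate direction}
\begin{lemma}
\label{lem:exchange}
Let $x,x'$ be last-arriving trajectories with data $(a,w)$ and $(a',w')$, where $a=a'$ or $w=w'$. If $u_j=u_j'$ for some $1\leq j\leq N-1$, then $L_i=L_i'$ for all $0\le i\le N$.
\end{lemma}
\begin{proof}
Exchange the tails: let $y=(x_1,\dots,x_j,x'_{j+1},\dots,x'_N)$ and $y'=(x'_1,\dots,x'_j,x_{j+1},\dots,x_N)$. By hypothesis, the data $(a,w')$ and $(a',w)$ are the data $(a,w)$ and $(a',w')$ in some order. Maximality therefore gives
\begin{align*}
0&\geq\T_{a,w'}(y)+\T_{a',w}(y')-\T_{a,w}(x)-\T_{a',w'}(x')\\
&=(F-p_{u_j})(x'_{j+1}-x_j)+(F-p_{u_j})(x_{j+1}-x'_j).
\end{align*}
By \eqref{eq:fund} both terms vanish and $x'_{j+1}\in L_j$. So $L_j=L_j'$. By Proposition~\ref{prop:fermat} and \eqref{eq:law}, each line of a last-arriving trajectory determines both the next line and the previous one.
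\end{proof}

\subsection{The second variation}
Fix a last-arriving trajectory with data $(a,w)$, and abbreviate $V_j=V_{u_j}$ and $\langle\cdot,\cdot\rangle_j=\langle\cdot,\cdot\rangle_{u_j}$. For nearby rays, the direction $u_j$ after $j$ reflections is a smooth function of the source and the initial direction $u$. Let
\[
U_j=\partial_uu_j\colon V_0\to V_j,\qquad\text{so that } U_0=\Id,\quad U_N=\partial_uw_\Phi .
\]
We call the trajectory {\em regular} if $U_N$ is invertible. In that case nearby rays can be parametrized by their source and their final direction, and we write $\hat u_j(a,w)$ for $u_j$ in these variables. Then $\partial_w\hat u_j=U_jU_N^{-1}$. Moving $a$ along $L_0$ does not change the ray, so $\partial_a\hat u_j$ is a map $V_0\to V_j$.

\begin{prop}
\label{prop:second}
Along a regular last-arriving trajectory, all $U_j$ are invertible. The operators $C_j=-U_j^{-1}\partial_a\hat u_j$ on $V_0$ are self-adjoint and satisfy $C_0>C_1>\dots>C_N=0$. Moreover,
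\begin{equation}
\label{eq:C0}
C_0=(\partial_uw_\Phi)^{-1}\partial_aw_\Phi\geq\ell_0^{-1}\Id
\end{equation}
and, for $1\leq j\leq N-2$,
\begin{equation}
\label{eq:step}
C_j-C_{j+1}\geq(\ell_jU_j^*U_j)^{-1}+(\ell_{j+1}U_{j+1}^*U_{j+1})^{-1}.
\end{equation}
\end{prop}
\begin{proof}
We divide the argument into four parts.

\medskip\noindent
(a) {\em Variations.} Let $E_j=T_{x_j}M_j$. Choose a local defining function $\phi_j$ of $M_j$ with $d\phi_j=p_{u_{j-1}}-p_{u_j}$ at $x_j$, and let $b_j$ be its Hessian restricted to $E_j$. A variation of the source and of the initial direction produces variations $\xi_j$ of $x_j$ and $\delta_j\in V_j$ of $u_j$, with $\xi_j\in E_j$ for $j\geq1$. Differentiating $x_{j+1}=x_j+\ell_ju_j$ and \eqref{eq:law} gives
\begin{align}
\xi_{j+1}&\equiv\xi_j+\ell_j\delta_j \pmod{u_j}, && 0\leq j<N,\label{eq:J1}\\
\langle\delta_{j-1},\eta\rangle_{j-1}-\langle\delta_j,\eta\rangle_j&=b_j(\xi_j,\eta), && \eta\in E_j,\quad 1\leq j\leq N.\label{eq:J2}
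\end{align}
By transversality, $E_j$ projects isomorphically onto $V_{j-1}$ and $V_j$. Thus a solution of these equations is determined by $(\xi_0,\delta_0)$, and every solution comes from a variation. For two solutions, the number
\begin{equation}
\label{eq:W}
W=\langle\delta_j,\xi'_i\rangle_j-\langle\delta'_j,\xi_i\rangle_j,\qquad i\in\{j,j+1\},
\end{equation}
does not depend on $i$ and $j$, by \eqref{eq:J1}, \eqref{eq:J2} and the symmetry of $b_j$.

\medskip\noindent
(b) {\em The Hessian is negative definite.} For $\xi\in E_1\oplus\dots\oplus E_N$, put $\xi_0=0$, define $\delta_j(\xi)$ by \eqref{eq:J1} for $j<N$, and put $\delta_N(\xi)=0$. The Hessian of $\T_{a,w}$ on $M_1\times\dots\times M_N$ is the restriction of the ordinary Hessian of $\T_{a,w}-\sum\phi_j(x_j)$. Since $\operatorname{Hess}_{\ell u}F=\ell^{-1}\langle\cdot,\cdot\rangle_u$, it equals
\[
Q(\xi,\eta)=\sum_{j=1}^N\Big(\langle\delta_{j-1}(\xi),\eta_j\rangle_{j-1}-\langle\delta_j(\xi),\eta_j\rangle_j-b_j(\xi_j,\eta_j)\Big).
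\]
An element of its kernel gives a solution of \eqref{eq:J1}--\eqref{eq:J2} with $\xi_0=0$ and $U_N\delta_0=\delta_N=0$, so it vanishes. As $Q\leq0$ at a maximum, $Q$ is negative definite.

\medskip\noindent
(c) {\em The wavefronts from the source.} Write the solution with $\xi_0=0$ and $\delta_0=e$ as $\xi_j=Y_je$, $\delta_j=U_je$. Define operators on $V_0$ by
\[
\langle e',\alpha_je\rangle_0=-\langle U_je',Y_je\rangle_j\quad(1\le j\le N),\qquad
\langle e',\beta_je\rangle_0=\langle U_je',Y_{j+1}e\rangle_j\quad(0\le j<N).
\]
They are self-adjoint, because $W=0$ for two such solutions. By \eqref{eq:J1},
\begin{equation}
\label{eq:sum}
\beta_0=\ell_0\Id,\qquad \alpha_j+\beta_j=\ell_jU_j^*U_j\quad(1\leq j<N).
\end{equation}
Let $e\neq0$, so that $\xi_1\ne0$, and evaluate $Q$ on the truncation $\tilde\xi=(\xi_1,\dots,\xi_j,0,\dots,0)$. By \eqref{eq:J2}, only the $j$-th term survives. For $j=N$ it equals $\langle\delta_N,\xi_N\rangle_N$, so $\alpha_N>0$. For $j<N$ we have $\delta_j(\tilde\xi)=-\xi_j/\ell_j$, and therefore
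\[
0>Q(\tilde\xi,\tilde\xi)=\langle\delta_j+\xi_j/\ell_j,\xi_j\rangle_j=\ell_j^{-1}\langle\xi_{j+1},\xi_j\rangle_j .
\]
It follows that
\[
\ell_j\langle e,\alpha_je\rangle_0=\langle\xi_j-\xi_{j+1},\xi_j\rangle_j>0,\qquad
\ell_j\langle e,\beta_je\rangle_0=\langle\xi_{j+1}-\xi_j,\xi_{j+1}\rangle_j>0 .
\]
So all $\alpha_j$ and $\beta_j$ are positive definite. Geometrically, the wavefront from $a$ reaches each mirror diverging and leaves it converging. In particular, $U_j$ and $Y_j\colon V_0\to E_j$ are invertible for $j\geq1$.

\medskip\noindent
(d) {\em The wavefronts with fixed final direction.} Given $e\in V_0$, consider the solution with $\xi_0'\equiv e$ and $\delta_N'=0$. By definition, $\delta_j'=-U_jC_je$. Fix $j<N$ and write $\xi'_{j+1}=Y_{j+1}h$. Pair this solution with the solution $(Y_ie',U_ie')$ of part (c). At the source, \eqref{eq:W} gives $W=\langle e',e\rangle_0$. At $x_{j+1}$, before and after the reflection, it gives
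\[
W=\langle e',\beta_j(h+C_je)\rangle_0,\qquad W=-\langle e',\alpha_{j+1}(h+C_{j+1}e)\rangle_0 .
\]
Since $e'$ is arbitrary, $h+C_je=\beta_j^{-1}e$ and $h+C_{j+1}e=-\alpha_{j+1}^{-1}e$. Hence
\[
C_j-C_{j+1}=\beta_j^{-1}+\alpha_{j+1}^{-1},\qquad 0\leq j<N .
\]
Clearly $C_N=0$, and differentiating $w_\Phi(a,\hat u_0(a,w))=w$ in $a$ gives the equality in \eqref{eq:C0}. All the inequalities now follow from \eqref{eq:sum} and the positivity of $\alpha_j$ and $\beta_j$.
\end{proof}

\section{Linear growth of the derivative}
\label{sec:growth}
Inequality \eqref{eq:step} forces $C_j$ to drop at each reflection, unless the wavefronts spread quickly. Lemma~\ref{lem:exchange} limits this spreading on average, because the space of directions has finite volume.

\begin{thm}[Linear growth]
\label{thm:growth}
There is $c>0$, depending only on $F$, with the following property. Let $\Phi$ be a system of length $N\geq3$, and suppose that $F(y-x)\leq D$ whenever $x$ and $y$ lie on its mirrors. Then every Euclidean ball $B$ of radius $r$ contains a point $a$ such that
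\[
|\det\partial_uw_\Phi(a,u)|^{1/m}\geq c\,\frac rD\,(N-2)
\]
for some line $[a,u]$ in the domain of $\Phi$. For the Euclidean norm one can take $c=2/25$, in every dimension.
\end{thm}
\begin{proof}
We may assume that $B$ is open and centered at the origin.

\medskip\noindent
(a) {\em Choice of trajectories.} Consider the smooth map $\Psi(a,u)=(a,w_\Phi(a,u))$, defined on an open subset of $B\times S$. Let $Z$ be the set of initial conditions $(a,u_0)$ of last-arriving trajectories with $a\in B$. It is the continuous image of the $\sigma$-compact set of triples $(a,w,x)$ such that $x$ maximizes $\T_{a,w}$, so it is Borel. By Proposition~\ref{prop:fermat}, $\Psi(Z)=B\times S$.

Cover the regular points of $\Psi$ by countably many open sets $O_i$ on which it is a diffeomorphism. By Sard's theorem, almost every $(a,w)$ lies in some $\Psi(Z\cap O_i)$. Take the least such $i$, and the corresponding regular last-arriving trajectory. This defines $\hat u_j(a,w)$ almost everywhere. On each of countably many disjoint Borel sets, it is the restriction of a smooth map to which Proposition~\ref{prop:second} applies. Put
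\[
d_j=|\det U_j|^{1/m},\qquad \mu_j=(\det C_j)^{1/m},\qquad s_j=\frac{d_j}{d_N}+r\,d_j\mu_j .
\]
We write $\mean$ for the average over $(a,w)\in B\times S$.

\medskip\noindent
(b) {\em Two volume bounds.} Let $1\leq j\leq N-1$. For fixed $a$, the map $w\mapsto\hat u_j(a,w)\in S$ is injective by Lemma~\ref{lem:exchange}. Its Jacobian is $(d_j/d_N)^m$. The area formula, applied on each Borel piece, gives
\begin{equation}
\label{eq:vol1}
\mean\big((d_j/d_N)^m\big)\leq1 .
\end{equation}

For fixed $w$, consider the map
\[
a\longmapsto\big(\hat u_j(a,w),\,p_u(a)\big)\in S\times\R,\qquad u=\hat u_0(a,w).
\]
It is injective: the first component determines the line $[a,u]$ by Lemma~\ref{lem:exchange}, and the second then determines the point $a$ on it. Its differential sends $u$ to $(0,1)$, and the first component of its differential is $-U_jC_j$ on $\ker p_u$. So its Jacobian with respect to Lebesgue measure is $(d_j\mu_j)^m\sqrt{\det g_u}$. Its image lies in $S\times[-rP,rP]$, where $P$ is the largest Euclidean norm of a point of $S^*$. If $\omega_n$ denotes the volume of the unit ball, the area formula gives
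\begin{equation}
\label{eq:vol2}
\mean\big((r\,d_j\mu_j)^m\big)\leq A^m,\qquad\text{where}\quad A^m=\frac{2P\vol S}{\omega_n\min_S\sqrt{\det g_u}} .
\end{equation}
By \eqref{eq:vol1}, \eqref{eq:vol2} and H\"older's inequality, $\mean(s_j)\leq1+A$.

\medskip\noindent
(c) {\em Summation.} By Minkowski's determinant inequality, $\det^{1/m}$ is superadditive on positive semidefinite operators. Since $\ell_j\leq D$ for $1\leq j\leq N-1$, \eqref{eq:step} yields
\[
\mu_j-\mu_{j+1}\geq\frac1D\left(\frac1{d_j^2}+\frac1{d_{j+1}^2}\right)\geq\frac2{D\,d_jd_{j+1}},\qquad 1\leq j\leq N-2 .
\]
Let $\theta_j=(1/d_N+r\mu_j)^{-1}=d_j/s_j$. Then $0<\theta_j\leq d_N$ and
\[
\theta_{j+1}-\theta_j=r(\mu_j-\mu_{j+1})\,\theta_j\theta_{j+1}\geq\frac{2r}{D\,s_js_{j+1}} .
\]
Sum over $1\le j\le N-2$ and average. The function $(s,s')\mapsto1/(ss')$ is convex for $s,s'>0$, so Jensen's inequality gives
\[
\mean(d_N)\geq\frac{2r}D\sum_{j=1}^{N-2}\frac1{\mean(s_j)\mean(s_{j+1})}\geq\frac2{(1+A)^2}\,\frac rD\,(N-2).
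\]
As $d_N=|\det\partial_uw_\Phi|^{1/m}$, the theorem holds with $c=2/(1+A)^2$. In the Euclidean case, $A=(2n)^{1/(n-1)}\leq4$.
\end{proof}

\begin{rem}
The order $N$ is optimal. By Example~\ref{ex:sphere}, $N$ reflections in the unit sphere rotate $(u,q)$ through the angle $2N\arcsin|q|$, up to $\sigma^N$. The derivative of this map is $O(N)$ on $\{|q|\leq1/2\}$.
\end{rem}

\section{Limits of systems of mirrors}
\label{sec:limits}

\subsection{A sign obstruction}
The first restriction holds for mirrors of any size.

\begin{thm}
\label{thm:sign}
Let $\Phi$ be a $C^1$ limit of systems on a neighborhood of a pencil $\PP_a$, and suppose that $w_\Phi(a,\cdot)$ is a diffeomorphism of $S$. Then
\[
(\partial_uw_\Phi)^{-1}\partial_aw_\Phi
\]
is self-adjoint and positive semidefinite at $(a,u)$, for every $u\in S$. It is positive definite if the first mirrors of the approximating systems lie in a common bounded set.
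\end{thm}
\begin{proof}
Let $\Phi_i$ be the approximating systems. Diffeomorphisms of $S$ form a $C^1$-open set, so $w_{\Phi_i}(a,\cdot)$ is a diffeomorphism for large $i$. By Proposition~\ref{prop:fermat}, each final direction is attained by a last-arriving trajectory from $a$. Hence {\em every} ray from $a$ is last-arriving and regular, and \eqref{eq:C0} holds for $\Phi_i$ at every $(a,u)$. Let $i\to\infty$. Under the last hypothesis, the numbers $\ell_0$ in \eqref{eq:C0} are bounded above.
\end{proof}

\begin{cor}[Answer to Glutsyuk's problem]
\label{cor:answer}
Let $\gamma$ be a convex mirror in Euclidean space, with phase cylinder $\Pi$.
\begin{itemize}
\item[(i)] There is a compactly supported Hamiltonian flow $\Phi^t$ on $\Pi$ such that no $\Phi^t$ with $t<0$ is a $C^1$ limit of systems on $\Pi$.
\item[(ii)] $T_\gamma^{-1}$ is not a $C^1$ limit of systems on $\Pi$.
\end{itemize}
\end{cor}
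\begin{proof}
Place the origin inside $\gamma$, so that $\Pi$ is a neighborhood of $\PP_0=\{q=0\}$. Take a Hamiltonian with compact support in $\Pi$ that equals $|q|^2/2$ near $\PP_0$. Its flow equals $G_t$ near $\PP_0$. For $a\perp u$ we have $w_{G_t}(a,u)=u+ta+O(|a|^2)$. So $w_{\Phi^t}(0,\cdot)$ is the identity, and the operator in Theorem~\ref{thm:sign} is $t\Id$. This proves (i).

If systems $\Phi_i$ converged to $T_\gamma^{-1}$ on $\Pi$, then $\Phi_i\circ T_\gamma$ would converge to the identity, with the fixed first mirror $\gamma$. For the identity the operator is zero, which contradicts the last assertion of Theorem~\ref{thm:sign}.
\end{proof}

\begin{rem}
In \cite{Glu}, a reflection is also defined on the lines that miss the mirror or are tangent to it, which it fixes. Last-arriving trajectories hit all the mirrors transversely, so the proofs above are valid under that convention too.
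\end{rem}

\subsection{Mirrors of bounded size}
When the mirrors stay in a bounded region, much more can be said.

\begin{thm}[Limits are finite compositions]
\label{thm:closed}
Let $\Omega\subset\LL$ be an open set containing a pencil. Let $\Phi$ be a $C^1$ limit on $\Omega$ of systems $\Phi_i$ whose mirrors lie in a common bounded set.
\begin{itemize}
\item[(I)] The lengths of the systems $\Phi_i$ are bounded.
\item[(II)] Suppose that all the mirrors belong to a family $\mathcal M$ of boundaries of $C^1$ convex bodies which is compact in the Hausdorff metric. Then there are $M_1,\dots,M_N\in\mathcal M$ such that $T_{M_N}\circ\dots\circ T_{M_1}$ is defined on $\Omega$ and equals $\Phi$ there.
\end{itemize}
\end{thm}
\begin{proof}
Let $\PP_a\subset\Omega$. The lines that meet a small closed ball about $a$ form a compact subset of $\Omega$. For large $i$, the derivatives of $\Phi_i$ are uniformly bounded on it. So (I) follows from Theorem~\ref{thm:growth}.

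For (II), extend $T_M$ by the identity outside $\Pi_M$ to a bijection $\overline T_M$ of $\LL$. We claim that $(M,L)\mapsto\overline T_ML$ is continuous on $\mathcal M\times\LL$. Let $(M^i,L^i)\to(M,L)$, and let $u$ be the direction of $L$. It is enough to argue along subsequences. If $L^i\notin\Pi_{M^i}$ for all $i$, then $L\notin\Pi_M$ and the claim is clear. So assume that $L^i\in\Pi_{M^i}$ and that the exit points converge to $x\in L\cap M$. A limit of supporting hyperplanes is a supporting hyperplane, and $M$ is $C^1$. Hence the outer unit conormals at the exit points converge to the outer unit conormal $\nu$ of $M$ at $x$, and $\nu(u)\geq0$. There are two cases:
\begin{itemize}
\item If $\nu(u)>0$, then $L\in\Pi_M$, $x$ is its exit point, and the reflected lines converge to $T_ML$.
\item If $\nu(u)=0$, then $L\notin\Pi_M$, and $p_u+\R\nu$ meets $S^*$ only at $p_u$. By \eqref{eq:law}, the reflected lines converge to $L$.
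\end{itemize}
This proves the claim. By invariance of domain, each $\overline T_M$ is also an open map.

By (I) and compactness, we may assume that all $\Phi_i$ have the same length $N$ and that their $j$-th mirrors converge to $M_j\in\mathcal M$. Then $\Phi=\overline T_{M_N}\circ\dots\circ\overline T_{M_1}$ on $\Omega$. The set $\Omega_j=\overline T_{M_{j-1}}\circ\dots\circ\overline T_{M_1}(\Omega)$ is open. Each of its lines meets $M_j$, being a limit of lines that meet the $j$-th mirrors of the $\Phi_i$. A line tangent to $M_j$ can be moved off $M_j$ by an arbitrarily small translation. Therefore $\Omega_j\subset\Pi_{M_j}$, and $\overline T_{M_j}=T_{M_j}$ on $\Omega_j$.
\end{proof}

\begin{rem}
In Glutsyuk's problem we have $\Omega=\Pi$, and (I) applies for all $\varepsilon$ and $k$. If $\gamma$ has positive curvature, $k\geq2$ and $\varepsilon$ is small, then all the admissible mirrors are convex. By the Arzel\`a--Ascoli theorem, their closure $\mathcal M$ is a compact family of $C^{k-1,1}$ convex hypersurfaces, so (II) applies as well.
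\end{rem}

Once the length is bounded, the count of functional parameters in \cite{PTT} can be applied to limits.

\begin{cor}
\label{cor:nowhere}
Let $\gamma$ be a convex mirror in Euclidean space, and fix a bounded subset of $\R^n$. Give the group of Hamiltonian diffeomorphisms of $\Pi$ the topology of $C^\infty$ convergence on compact sets. Those which are $C^\infty$ limits of systems with mirrors in the given subset form a closed nowhere dense set.
\end{cor}
\begin{proof}
The set is closed, by a diagonal argument. Suppose that it contains a neighborhood of some $\Phi$. Shrink the neighborhood so that its elements obey a common $C^1$ bound on the lines meeting a small closed ball inside $\gamma$. By Theorem~\ref{thm:growth}, they are all limits of systems of length at most some $N_0$.

Fix $L\in\Pi$. The $k$-jet at $L$ of a system is a semialgebraic function of the $(k+1)$-jets of its mirrors at the points of reflection, since it is obtained by implicit differentiation of the Euclidean law of reflection. So the $k$-jets of systems of length at most $N_0$ lie in a semialgebraic set of dimension $O(k^m)$. Its closure has the same dimension and contains the $k$-jets of all the maps in our neighborhood.

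Now take Darboux coordinates centered at $L$, and a cutoff function $\chi$ equal to $1$ near $L$. Let $H$ be a small polynomial with terms of degrees $3,\dots,k+1$, and let $\psi_H$ be the time-one map of $\chi H$. Then $\Phi\circ\psi_H$ lies in our neighborhood. Its $k$-jet at $L$ depends continuously on $H$. It also determines $H$: if two polynomials first differ in degree $d$, their time-one maps first differ in degree $d-1$. The space of these polynomials has dimension asymptotic to $k^{2m}/(2m)!$, which is a contradiction for large $k$.
\end{proof}

\section{Local approximation by large mirrors}
\label{sec:local}
The obstructions of \S~\ref{sec:limits} use rays in all directions. We now show that they disappear when one direction is omitted and the mirrors may be large. In this section $F$ is Euclidean, and we use the notation of \S~\ref{subsec:euclid}.

Let $\LL'$ be the set of lines with $u\neq-e_n$. The stereographic coordinate $y=(u^1,\dots,u^m)/(1+u^n)$ and its conjugate momentum $\zeta$ identify $\LL'$ symplectically with $\R^{2m}$. In these coordinates,
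\begin{equation}
\label{eq:stereo}
|q|^2/2=(1+|y|^2)^2|\zeta|^2/8 .
\end{equation}

\begin{defi}
A system is {\em ordered} on a set of lines if, for each of them, every point of reflection lies ahead of the previous one on the reflected line. A smooth map $\Phi\colon\Omega\to\LL$, with $\Omega\subset\LL$ open, is {\em attainable} if the following holds for every compact $\mathcal K\subset\Omega$, every $k$ and every ball $B\subset\R^n$. There are systems arbitrarily $C^k$-close to $\Phi$ on $\mathcal K$ which are ordered on $\mathcal K$ and whose mirrors are convex, have positive curvature and enclose $B$.
\end{defi}

A $C^\infty$ limit of attainable maps is attainable. So is a composition $\Phi''\circ\Phi'$ of attainable maps. Indeed, approximate $\Phi'$ on $\mathcal K$, and $\Phi''$ on a compact neighborhood $\mathcal K'$ of $\Phi'(\mathcal K)$, after enlarging $B$ so that all the lines of $\mathcal K'$ meet it. Between the two systems, a ray leaves one mirror, crosses $B$ and then reaches the next mirror, so the composed system is ordered. Note also that repeated reflections in a single convex mirror are always ordered.

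\begin{lemma}
\label{lem:blocks}
The following maps of $\LL$ are attainable:
\begin{itemize}
\item[(i)] $K_f(u,q)=(u,q+\nabla f(u))$, for $f\in C^\infty(S)$;
\item[(ii)] $G_t$, for $t>0$;
\item[(iii)] the cotangent lift $\Delta_s$ of the M\"obius map $y\mapsto sy$ of $S$, for $s>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For small $\epsilon>0$, the function $\epsilon^{-1}+f$ is the support function of a positively curved mirror. Its point with outer normal $\nu$ is $x=(\epsilon^{-1}+f(\nu))\nu+\nabla f(\nu)$. Write $\nu=(u+\epsilon v)/|u+\epsilon v|$ with $v\perp u$, and let $P_u$ be the orthogonal projection onto $u^\perp$. The line $(u,q)$ exits at $x$ precisely when
\[
q=P_ux=\frac{1+\epsilon f(\nu)}{|u+\epsilon v|}\,v+P_u\nabla f(\nu).
\]
At $\epsilon=0$ this reads $q=v+\nabla f(u)$. By the implicit function theorem, $v$ is a smooth function of $(u,q,\epsilon)$, for $(u,q)$ in a bounded set and $\epsilon$ near $0$. If $R_\nu$ is the orthogonal reflection in $\nu^\perp$, the reflected line is
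\[
u'=R_\nu u,\qquad q'=R_\nu P_uR_\nu x=R_\nu\big(2P_u\nabla f(\nu)-q\big).
\]
As $\epsilon\to0$ this tends smoothly to $(-u,\,2\nabla f(u)-q)$. So $\sigma\circ K_{-2f}$ is attainable for every $f$. Taking $f=0$ shows that $\sigma$ is attainable, and (i) follows because $\sigma^2=\Id$.

(ii) Reflect $2\lfloor t\lambda/4\rfloor$ times in the sphere of radius $\lambda$. By Example~\ref{ex:sphere}, the result is
\[
(u,q)\longmapsto G_{\tau(q)}(u,q),\qquad \tau(q)=4\lfloor t\lambda/4\rfloor\,\frac{\arcsin(|q|/\lambda)}{|q|}.
\]
As $\lambda\to\infty$, the function $\tau$ tends to $t$ with all its derivatives, on compact sets.

(iii) The case $s=1$ is covered by (i). For the others we use the classical M\"obius property of the foci of an ellipse (see \cite{Fra} and the appendix of \cite{PTT}). Let $M$ be an ellipsoid of revolution with eccentricity $e$ and foci $0$ and $e_n$, and put $\kappa=(1-e)/(1+e)$. In a triangle formed by the foci and a point of $M$, the tangents of the half-angles at the foci have product $\kappa$. A ray that leaves $0$ at an angle $\vartheta$ with $e_n$ passes through the other focus and returns to $0$ after two reflections. Applying the relation to both triangles, we find that it continues on its original side of the axis, at an angle $\vartheta'$ with $\tan(\vartheta'/2)=\kappa^{-2}\tan(\vartheta/2)$. So $T_M^2$ acts on $\PP_0$ by the map $\varphi\colon y\mapsto\kappa^{-2}y$. With foci $0$ and $-e_n$ we get $y\mapsto\kappa^2y$ instead.

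Write $T_M^2(u,q)=(u''(u,q),q''(u,q))$, so that $q''(u,0)=0$. For the dilated mirror $\lambda M$, as $\lambda\to\infty$,
\[
T_{\lambda M}^2(u,q)=\big(u''(u,q/\lambda),\,\lambda q''(u,q/\lambda)\big)\longrightarrow\big(\varphi(u),\,\partial_qq''(u,0)\,q\big)
\]
in $C^\infty$ on compact sets. The limit is symplectic, linear on the fibers and covers $\varphi$. Hence it is the cotangent lift of $\varphi$.
\end{proof}

We need Turaev's theorem \cite{Tur} in the following form. {\em Let $\Phi$ be a smooth symplectic embedding of an open ball of $\R^{2m}$ into $\R^{2m}$. On each compact subset of the ball, and for each $k$, it can be approximated in $C^k$ by finite compositions of maps}
\begin{equation}
\label{eq:henon}
(y,\zeta)\longmapsto(\zeta+\eta,\,-y+\nabla V(\zeta)),\qquad \eta\in\R^m,\quad V\text{ a polynomial}.
\end{equation}
A related use of potentials and forward free motion appears in control theory \cite{KPS}.

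\begin{thm}[Local approximation without inverses]
\label{thm:local}
Every smooth symplectic embedding of an open ball of $\LL'\cong\R^{2m}$ into $\LL'$ is attainable. In particular, near each line of its domain, any symplectomorphism between open subsets of $\LL$ is a $C^\infty$ limit of compositions of reflections in closed, positively curved mirrors.
\end{thm}
\begin{proof}
On a compact set of values of $y$, any smooth function $V(y)$ agrees with a smooth function on $S$. By Lemma~\ref{lem:blocks}(i), all the maps $K_V(y,\zeta)=(y,\zeta+\nabla V(y))$ are therefore attainable on $\LL'$.

Next, $\Delta_s(y,\zeta)=(sy,\zeta/s)$. By \eqref{eq:stereo}, the attainable map $\Delta_{1/s}\circ G_{4s^2}\circ\Delta_s$ is the time-one map of the Hamiltonian $(1+s^2|y|^2)^2|\zeta|^2/2$. Letting $s\to0$, we see that the shear $\Sigma(y,\zeta)=(y+\zeta,\zeta)$ is attainable on $\LL'$.

For $V_0(y)=-|y|^2/2$, the map $J=K_{V_0}\circ\Sigma\circ K_{V_0}$ is $J(y,\zeta)=(\zeta,-y)$. So $J$ and $J^{-1}=J^3$ are attainable. Translations in $\zeta$ are of the form $K_V$, and translations in $y$ are their conjugates by $J$. The map \eqref{eq:henon} is $K_V\circ J$ followed by a translation in $y$, so it is attainable. Turaev's theorem gives the first assertion. For the second, choose the axes so that $-e_n$ is neither the direction of the given line nor that of its image.
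\end{proof}

\begin{rem}
The maps in Corollary~\ref{cor:answer} are thus limits of compositions of reflections near each line of $\Pi$, although they are not limits on $\Pi$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ban} V.~Bangert, Mather sets for twist maps and geodesics on tori, {\em Dynamics Reported} 1 (1988), 1--56.

\bibitem{Bes} A.~L.~Besse, {\em Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{Open} M.~Bialy, C.~Fierobe, A.~Glutsyuk, M.~Levi, A.~Plakhov and S.~Tabachnikov, Open problems on billiards and geometric optics, {\em Arnold Math. J.} 8 (2022); arXiv:2110.10750.

\bibitem{BM} M.~Bialy and R.~S.~MacKay, Symplectic twist maps without conjugate points, {\em Israel J. Math.} 141 (2004), 235--247.

\bibitem{BP} M.~Bialy and L.~Polterovich, Hamiltonian diffeomorphisms and Lagrangian distributions, {\em Geom. Funct. Anal.} 2 (1992), 173--210.

\bibitem{BT} M.~Bialy and D.~Tsodikovich, Locally maximizing orbits for the non-standard generating function of convex billiards and applications, arXiv:2203.15552.

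\bibitem{Fra} M.~Frantz, A focusing property of the ellipse, {\em Amer. Math. Monthly} 101 (1994), 250--258.

\bibitem{Glu} A.~Glutsyuk, Density of thin film billiard reflection pseudogroup in Hamiltonian symplectomorphism pseudogroup, {\em Israel J. Math.} 258 (2023); arXiv:2005.02657.

\bibitem{GT} E.~Gutkin and S.~Tabachnikov, Billiards in Finsler and Minkowski geometries, {\em J. Geom. Phys.} 40 (2002), 277--301.

\bibitem{JMPS} M.~\'A.~Javaloyes, S.~Markvorsen, E.~Pend\'as-Recondo and M.~S\'anchez, Generalized Fermat's principle and Snell's law for cone structures and applications, arXiv:2509.26492.

\bibitem{KPS} B.~Kazandjian, E.~Pozzoli and M.~Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.

\bibitem{Per} R.~Perline, Geometry of thin films, {\em J. Nonlinear Sci.} 29 (2019), 621--642.

\bibitem{PTT} A.~Plakhov, S.~Tabachnikov and D.~Treschev, Billiard transformations of parallel flows: a periscope theorem, {\em J. Geom. Phys.} 115 (2017); arXiv:1602.07961.

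\bibitem{Tur} D.~Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, {\em Nonlinearity} 16 (2003), 123--135.

\end{thebibliography}

\end{document}
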